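\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\overline{M}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\title{Optimal topological recursion relations of compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A monomial in the cotangent line classes on $\M_{g,n}$, $g\geq 2$, is a
combination of descendent boundary strata of compact type if and only if its
degree is at least $2g$. The boundary expressions come from a product formula
and use at most $n$ nodes, a bound which is also optimal. For $n=1$ they are the
relations of Liu and Pandharipande. We determine all polynomial relations among
the cotangent line classes on the moduli space of stable curves without
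separating nodes. As an application, the separating divisors detect the
cohomology of $\M_{g,n}$ in degrees up to $g+n-3$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{Tautological classes}
We work over $\mathbb{C}$. Chow rings $A^*$ have rational coefficients,
cohomology has real coefficients, and $R^*\subset A^*$ is the tautological ring.
A \emph{descendent stratum class} on $\M_{g,n}$ is the push-forward, by the
gluing map $\iota$ of a stable graph, of a monomial in the cotangent line
classes of the half-edges. If the graph is a tree with at least one edge, we
call it a \emph{tree class}. Tree classes contain no $\kappa$ or $\lambda$
classes.

Monomials in $\psi_1,\dots,\psi_n$ of degree at least $g$ are boundary classes
\cite{Io,FP}. They are even combinations of descendent boundary strata
\cite{CJWZ,KLLS}, and some coefficients are computed in \cite{JW}. These
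expressions involve graphs with many edges and loops. In degree $d\geq 2g$, Liu
and Pandharipande \cite[Theorem 1]{LP} found a formula on $\M_{g,1}$ with a
single separating node,
\begin{equation}\label{lp}
\psi_1^{d}=\sum_{\substack{g_1+g_2=g\\ g_i>0}}\ \sum_{a+b=d-1}(-1)^a\,
\frac{g_2}{g}\ \iota_*\big(\psi_{\star_1}^a\psi_{\star_2}^b\cap
[\M_{g_1,2}\times\M_{g_2,1}]\big).
\end{equation}
Here $\star_1,\star_2$ are the two branches of the node.

Relations for several cotangent lines were conjectured by Buryak, Gu\'er\'e and
Rossi \cite{BGR} and by Buryak and Shadrin \cite{BS}. They follow from the
\emph{master relation} of Blot, Lewa\'nski and Shadrin \cite{BLS}, proved by
Blot, Sauvaget and Shadrin \cite{BSS}. On $\M_{g,n+m}$ with $m\geq2$, they write
each monomial in $\psi_1,\dots,\psi_n$ of degree at least $2g+m-1$ in terms of
tree classes. The number of edges in those formulas grows with $g$, already for
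$n=1$.

We extend \eqref{lp} to all monomials on $\M_{g,n}$, with a number of nodes
independent of the genus. We also prove matching lower bounds for the degree and
for the number of nodes. We know of no earlier lower bounds of this strength.

\subsection{Topological recursion}
Write $\psi^\bk=\psi_1^{k_1}\cdots\psi_n^{k_n}$ and $|\bk|=\sum k_i$.

\begin{theorem}\label{main}
Let $g\geq2$ and $n\geq1$.
\begin{enumerate}
\item[(i)] If $|\bk|\geq 2g$, then $\psi^\bk\in A^*(\M_{g,n})$ is a linear
combination of tree classes with at most $n$ edges.
\item[(ii)] If $|\bk|<2g$, then $\psi^\bk$ is not a sum of classes of any kind
pushed forward from separating divisors, even in cohomology.
\item[(iii)] If $|\bk|=2g+r$ with $r\geq 0$, and $k_i\geq 3r+6$ for all $i$,
then $n-1$ edges do not suffice in \textup{(i)}, even in cohomology.
\end{enumerate}
\end{theorem}

The expressions in (i) come from a closed formula. Let $F$ be a set of $m\geq2$
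additional markings. For $S\subset\{1,\dots,n\}$, let $\Delta_{h,S}$ be the
separating divisor of $\M_{g,n+m}$ with one side of genus $h$ carrying exactly
the markings $S$. Let $\star_1$ be the branch of the node on that side and
$\star_2$ the other branch. With variables $x_1,\dots,x_n$ and
$x_S=\sum_{i\in S}x_i$, define
\[
L_i=\frac{1}{1-x_i\psi_i}-\sum_{h}\ \sum_{\min S=i}
\iota_*\left(\frac{x_S}{(1+x_S\psi_{\star_1})(1-x_S\psi_{\star_2})}
\cap[\Delta_{h,S}]\right).
\]
Unstable terms are omitted from all sums unless stated otherwise.

\begin{theorem}\label{product}
For $g\geq0$, $n\geq1$ and $m\geq2$, the product
\[
L_1L_2\cdots L_n\in A^*(\M_{g,n+m})[x_1,\dots,x_n]
\]
vanishes in codimension at least $2g+m-1$.
\end{theorem}

Theorem \ref{main}(i) follows by taking $m=2$ and forgetting $F$. For $n=1$ the
outcome is exactly \eqref{lp}.

\subsection{Curves without separating nodes}
Let $U_{g,n}\subset\M_{g,n}$ be the complement of the separating divisors. Let
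$K^*\subset A^*(U_{g,n})$ be the subring generated by the $\psi_i$ and the
classes $\kappa_j=\pi_*\psi_{n+1}^{j+1}$. Call a monomial
\[
\psi^\bk\kappa_{j_1}\cdots\kappa_{j_\ell},\qquad j_1,\dots,j_\ell\geq1,
\]
of degree $d$ \emph{light} if $d+\ell\leq 2g-2$.

\begin{theorem}\label{ring}
Let $g\geq2$ and $n\geq1$.
\begin{enumerate}
\item[(i)] On $U_{g,n}$, every element of $K^*$ is a combination of light
monomials modulo $\lambda_gR^*(\M_{g,n})$. The light monomials are linearly
independent in $H^*(U_{g,n})$ modulo $\lambda_gR^*(\M_{g,n})$.
\item[(ii)] The classes $\psi_1^{2g-1},\dots,\psi_n^{2g-1}$ form a basis of
$K^{2g-1}$ and are independent in cohomology. A polynomial $P$ of degree $2g-1$
in the $\psi$ and $\kappa$ classes vanishes on $U_{g,n}$ if and only if
\[
\int_{\M_{g,n}}P\cdot\Omega_g\prod_{i\neq j}\psi_i=0\qquad(j=1,\dots,n).
\]
\item[(iii)] $K^d=0$ for $d\geq 2g$.
\end{enumerate}
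\end{theorem}

The class $\Omega_g$ is a limit of Hurwitz--Hodge classes, defined in Section
\ref{hh}. In particular, the ring generated by the $\psi_i$ on $U_{g,n}$ is free
through degree $2g-2$, has rank $n$ in degree $2g-1$, and is zero afterwards.
The upper bounds in Theorem \ref{ring} are short consequences of \cite{BSS} and
of known results on $R^*(M_{g,n})$; the appearance of $\lambda_g$ goes back to
\cite{BGR}. The main new content is the independence.

\subsection{Consequences}
Arbarello and Cornalba \cite{AC} showed that low-degree cohomology of $\M_{g,n}$
is detected on the full boundary. In a smaller range, the irreducible divisor is
not needed.

\begin{theorem}\label{lef}
For $g\geq2$, $n\geq1$ and $k\leq g+n-3$, a class in $H^k(\M_{g,n})$ which pulls
back to zero on every separating divisor is zero.
\end{theorem}

Looijenga \cite{Lo} obtained a related result for curves of compact type by
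topological methods.

Under the translation to Gromov--Witten theory in \cite[Section 2]{LP}, a tree
with $e$ edges gives a product of $e+1$ correlators. Theorem \ref{main}(i)
therefore gives universal equations of degree at most $n+1$ in the correlators,
in every genus.

Two questions are left open. We do not show that the polynomials in the $\psi_i$
of degree $2g-1$ which vanish on $U_{g,n}$ are combinations of tree classes. We
also do not know whether every tautological class of degree at least $2g$
vanishes on $U_{g,1}$.

\section{Localization relations}

\subsection{The master relation}
Let $F$ be a finite set. An \emph{$F$-family} $P$ is a collection of polynomials
\[
P_g(\ba_N)\in A^*(\M_{g,F\sqcup N})[a_j:j\in N],
\]
one for each genus $g$ and finite set $N$ with $\chi=2g-2+|F|+|N|>0$, compatible
with relabelling $N$. The coefficients may depend on further variables. We call
$a_j$ the weight of the marking $j$, and write $\ba_N=(a_j)_{j\in N}$ and
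$a_N=\sum_{j\in N}a_j$. The family has \emph{order at most $c$} if every
$P_g(\ba_N)$ vanishes in codimension greater than $2g+c$.

Define an $F$-family $H^F$ and two $\{0\}$-families $W$ and $D$ by
\begin{gather*}
H^F_g(\ba_N)=\prod_{j\in N}\frac1{1-a_j\psi_j},\\
W_g(\ba_N)=\lambda_g\,\mathrm{DR}_g(\ba_N,-a_N),\qquad
D_g(\ba_N)=-\frac{a_N\,W_g(\ba_N)}{1+a_N\psi_0}.
\end{gather*}
Here $\mathrm{DR}_g$ is the double ramification cycle, with multiplicity $-a_N$
at the marking $0$. Since $\lambda_g$ vanishes outside compact type, $W$ is
polynomial by Hain's formula; see \cite{JPPZ}.

We use three operators on families. The first, $\sE$, multiplies $P_g(\ba_N)$ by
$\chi$. The second attaches one copy of $W$ at a weighted marking:
\[
(\sV P)_g(\ba_N)=\sum_{\substack{g_1+g_2=g\\ \emptyset\neq J\subset N}}
(2g_2-1+|J|)\,a_J\ \iota_*\big(P_{g_1}(\ba_{N\setminus J},a_J)\otimes
W_{g_2}(\ba_J)\big).
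\]
The third attaches copies of $D$ at any number of weighted markings:
\[
(\sT P)_g(\ba_N)=\sum\iota_*\Big(P_{g_0}(a_{N_1},\dots,a_{N_s})\otimes
\bigotimes_{i=1}^sD_{g_i}(\ba_{N_i})\Big).
\]
The last sum runs over unordered partitions of $N$ into nonempty blocks $N_i$
and over $g_0+\dots+g_s=g$. The case $g_i=0$, $|N_i|=1$ is allowed: the marking
then stays on the central vertex and there is no factor $D$. Copies of $W$ and
$D$ are always glued along their marking $0$. Note that
$(\sT P)_g(\emptyset)=P_g(\emptyset)$.

We need two known relations.
\begin{enumerate}
\item[(M)] If $|F|\geq2$, then $\sT H^F$ has order at most $|F|-2$.
\item[(S)] $\sV W=a_N\psi_0\cdot\sE W$.
\end{enumerate}
Relation (M) is the master relation \cite[Theorem 2.1]{BSS}. There the
codimension $d$ part carries the factor $u^{2g-2+|F|-d}$, and our signs
correspond to $u=-1$. Relation (S) is \cite[Theorem 4]{BSSZ} multiplied by
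$\lambda_g$.\footnote{Both papers work in cohomology. Their proofs use virtual
localization, Mumford's relation, and the splitting of the rubber virtual class
along divisors pulled back from the Losev--Manin space. All of these hold in
Chow.}

\begin{lemma}\label{ode}
$(\sE+\sV)\,\sT=\sT\,\sE$.
\end{lemma}

\begin{proof}
The operators $\sE$ and $\sV$ commute with multiplication by $a_N$ and by
$\psi_0$. Hence (S) gives
\begin{equation}\label{eD}
(\sE+\sV)D=-a_N\,\sE W.
\end{equation}
Apply $\sE+\sV$ to $\sT P$. Since $\chi$ is additive under gluing, $\sE$ acts on
one vertex at a time. Its action on the central vertex gives $\sT\sE P$. Every
other term has one distinguished block. The action of $\sE$ on a copy of $D$,
and of $\sV$ at a marking on that copy, puts $(\sE+\sV)D$ in the distinguished
block. The action of $\sV$ at a marking on the central vertex puts $a_N\sE W$
there. These contributions cancel by \eqref{eD}.
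\end{proof}

\subsection{Gluing}
Let $P$ be an $F$-family, $Q$ a $G$-family, and $y$ a variable. Define an
$(F\sqcup G)$-family by
\[
(P*_yQ)_g(\ba_N)=\sum_{\substack{g_1+g_2=g\\ N=N_1\sqcup N_2}}
w\ \iota_*\big(P_{g_1}(\ba_{N_1},w)\otimes Q_{g_2}(\ba_{N_2},-w)\big),
\]
where $w=y+a_{N_2}$ and the markings of weights $\pm w$ are glued. If $P$ and
$Q$ have orders at most $c$ and $c'$, then $P*_yQ$ has order at most $c+c'+1$.

This operation is a cycle-level form of the Poisson bracket of the double
ramification hierarchy \cite{Bu}. The next lemma says that $\sT$ is a canonical
transformation, in the spirit of the equivalence of hierarchies in \cite{BLS}.

\begin{lemma}\label{poisson}
$\sT(P*_yQ)=\sT P*_y\sT Q$.
\end{lemma}

\begin{proof}
The operator $\sE$ is a derivation of $*_y$. We check that $\sV$ is one too. In
$\sV P*_yQ+P*_y\sV Q$, the terms in which the new copy of $W$ does not contain
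the glued marking add up to $\sV(P*_yQ)$. The remaining terms are chains of
three vertices carrying $P,W,Q$, with sets of weighted markings $N_1,J,N_2$. Put
$w=y+a_{N_2}$ and $w'=w+a_J$. In both $\sV P*_yQ$ and $P*_y\sV Q$, the class on
such a chain is
\[
P_{g_1}(\ba_{N_1},w')\otimes\lambda_h\mathrm{DR}_h(-w',\ba_J,w)\otimes
Q_{g_2}(\ba_{N_2},-w).
\]
Its coefficients are $w\cdot(2h+|J|)w'$ and $w'\cdot(2h+|J|)(-w)$ respectively,
so the chains cancel.

To prove the lemma, we may assume that $P$ and $Q$ are concentrated in $\chi=p$
and $\chi=q$. Let $C$ be the difference of the two sides. By Lemma \ref{ode} and
the derivation property,
\[
(\sE+\sV)C=(p+q)C.
\]
The operator $\sV$ strictly raises $\chi$, so a lowest nonzero component of $C$
would have $\chi=p+q$. But both sides equal $P*_yQ$ when $\chi=p+q$. Hence
$C=0$.
\end{proof}

\subsection{Proof of Theorem \ref{product}}
Introduce markings $1',\dots,n'$ and form
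\[
C=\Big(\cdots\big(H^F*_{x_1}H^{\{1,1'\}}\big)*_{x_2}\cdots\Big)
*_{x_n}H^{\{n,n'\}}.
\]
By (M) and Lemma \ref{poisson}, $\sT C$ has order at most $m-2+n$. Therefore
$C_g(\emptyset)$ vanishes in codimension greater than $2g+m-2+n$.

We expand $C_g(\emptyset)$, starting from the last gluing. The $i$th gluing
creates a weighted marking which is then placed on one of the earlier vertices.
The result is a sum over \emph{increasing trees} on $\{0,\dots,n\}$, in which
each $i\geq1$ has a parent smaller than $i$, and over distributions of the
genus. Vertex $0$ carries $F$, and vertex $i$ carries $i,i'$. Let $w_i$ be the
sum of the $x_j$ over $i$ and its descendants. Then
\begin{equation}\label{trees}
C_g(\emptyset)=\sum\iota_*\prod_{i=1}^n
\frac{w_i}{(1+w_i\psi_{\star_1(i)})(1-w_i\psi_{\star_2(i)})},
\end{equation}
where $\star_1(i)$ and $\star_2(i)$ are the halves, at $i$ and at its parent, of
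the edge joining them.

Now forget $1',\dots,n'$. If vertex $i$ remains stable, the string equation
multiplies its contribution by
\[
-w_i+\sum_{j\text{ a child of }i}w_j=-x_i.
\]
Otherwise $i$ is a leaf of genus $0$. It is contracted, and its edge factor
becomes $x_i/(1-x_i\psi_i)$. After division by $x_i$, these are the two kinds of
terms in $L_i$.

Conversely, expand $L_1\cdots L_n$. Divisors taken from different factors are
distinct, since their sets $S$ have different minima. They therefore meet
without excess, in the stratum of a tree without automorphisms. The edge taken
from $L_i$ ends, on the side away from $F$, at the vertex carrying the marking
$i$. Indeed, any further edge with $i$ beyond it would also have minimum $i$. If
the first term of $L_j$ is taken, regard the leg $j$ as a contracted leaf. We
obtain each increasing tree with each genus distribution exactly once.

The push-forward of \eqref{trees} is thus $x_1\cdots x_n\,L_1\cdots L_n$. It
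vanishes in codimension greater than $2g+m-2$. \qed

\subsection{Proof of Theorem \ref{main}(i)}
Take $F=\{0,0'\}$ and put $X=x_1+\dots+x_n$. Let $\pi$ forget $F$. By Theorem
\ref{product},
\begin{equation}\label{push}
\big[\pi_*(\psi_{0'}L_1\cdots L_n)\big]_d=0\qquad\text{for }d\geq2g,
\end{equation}
where $[\ \cdot\ ]_d$ is the codimension $d$ part.

Each term of the product is a tree with at most $n$ edges. Suppose its root, the
vertex carrying $F$, has genus $g_0$ and $s$ further half-edges. These carry
factors $1/(1-w\psi)$ whose weights $w$ sum to $X$. If $(g_0,s)=(0,1)$, the term
is killed by $\psi_{0'}$. If $(g_0,s)=(0,2)$, the root is contracted with
coefficient $1$. Otherwise, the dilaton and string equations remove $F$ and
multiply the term by $(2g_0-1+s)X$.

For $n=1$ we have $s=1$. Dividing \eqref{push} by $2g\,x_1^{d+1}$ gives
\eqref{lp}.

Let $n\geq2$, and let $B$ be the span of the tree classes with at most $n$
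edges. A term of \eqref{push} with no edge comes either from the one-vertex tree
or from a one-edge tree whose root is contracted. In the second case, the
marking $\min S$ carries no cotangent line class.

A monomial of degree $d$ omitting some $\psi_j$ lies in $B$. Indeed, it differs
from the pull-back of the same monomial on $\M_{g,n-1}$ by one-edge tree
classes. By induction, that monomial is a combination of tree classes with at
most $n-1$ edges. The pull-back of a tree class with $e$ edges is a combination
of tree classes with $e$ or $e+1$ edges.

Modulo $B$, equation \eqref{push} therefore reads
\[
(2g-1+n)\,X\sum_{|\bk|=d}x_1^{k_1}\cdots x_n^{k_n}\,\psi^\bk=0.
\]
Multiplication by $X$ is injective on polynomials with coefficients in a vector
space. Hence every $\psi^\bk$ of degree $d$ lies in $B$. \qed

\section{Lower bounds}

Call a cohomology class a \emph{test class} if it pulls back to zero on every
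separating divisor. A class which vanishes in $H^*(U_{g,n})$ is a sum of
push-forwards from these divisors \cite[8.2.8]{De}. Its product with any test
class is therefore zero.

\subsection{Hurwitz--Hodge classes}\label{hh}
Let $q$ be even and $e\in\{0,1\}$. Give $2e$ of the markings the monodromy
$q/2\in\mathbb{Z}_q$ and call them \emph{twisted}. Give the other markings
trivial monodromy. Let
\[
\epsilon:\M_{g,\gamma}(B\mathbb{Z}_q)\to\M_{g,n}
\]
be the corresponding space of admissible covers, of degree $q^{2g-1}$. Let
$\mathbb{E}^U$ be the summand of the Hodge bundle of the covers belonging to the
standard character \cite{JPT}. Put
\[
c^{e}_{g,q}=q^{1-2g}\,\epsilon_*c(\mathbb{E}^U).
\]
Up to the sign $(-1)^d$ in codimension $d$, these are normalized Chiodo classes
\cite{Ch}. They are compatible with forgetting an untwisted marking. On a
separating divisor with all twisted markings on one side, they pull back to the
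product of the corresponding classes of the two sides \cite{LPSZ}.

By \cite[Section 1.3]{JPPZ}, $c^e_{g,q}$ is a sum over stable graphs $\Gamma$.
The term of $\Gamma$ is an average, over the $q^{h^1(\Gamma)}$ weightings $w$
modulo $q$, of a polynomial in the numbers $w(h)/q\in[0,1)$ whose coefficients
do not depend on $q$. These averages are Riemann sums, so the limit
$c^e_g=\lim_{q\to\infty}c^e_{g,q}$ exists in cohomology. It has the same
forgetting and splitting properties.

For $e=1$, the bundle $\mathbb{E}^U$ has rank $g$. For $e=0$, it has rank $g-1$
except on the component of trivial covers, which contributes only
$q^{-2g}(1+\lambda_1+\dots+\lambda_g)$. So $c^1_g$ vanishes above codimension
$g$, and for $g\geq1$ the class $c^0_g$ vanishes above codimension $g-1$. Define
\[
\Omega_g=[c^0_g]_{g-1},\qquad \Xi_g=[c^1_g]_g.
\]
In particular, $\Xi_0=1$.

\begin{lemma}\label{omega}
The class $\Omega_g$ vanishes on each separating divisor with two sides of
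positive genus. The class $\Xi_g$ vanishes on each separating divisor which has
a side of positive genus without twisted markings. If the marking $1$ is
untwisted, then
\[
\omega_g:=\int_{\M_{g,1}}\Omega_g\psi_1^{2g-1}=\frac{|B_{2g}|}{2g\,(2g)!},
\qquad
\int_{\M_{g,3}}\Xi_g\psi_1^{2g}=[t^{2g}]\,\frac{\tan(t/4)}{t/4},
\]
where $B_{2g}$ is the Bernoulli number. Both integrals are positive.
\end{lemma}

\begin{proof}
On the divisors in question, $c^0_g$ and $c^1_g$ pull back to
$c^0_{g_1}\otimes c^0_{g_2}$ and $c^1_{g_1}\otimes c^0_{g_2}$. These vanish
above codimension $g-2$ and $g-1$ respectively, which proves the first two
claims.

Let $g,k\geq1$, and let $\nu$ be the partition of $kq$ with $2e$ parts $q/2$ and
$k-e$ parts $q$. Put $b=2g-1+k+e$ and $\mathcal S(t)=\sinh(t/2)/(t/2)$. The
double Hurwitz number with profiles $\nu$ and $(kq)$ is computed in
\cite[Theorem 1]{JPT} and in \cite[Theorem 3.1]{GJV}. Equating the two formulas,
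\begin{multline*}
\frac{b!}{2^e}\,q^{1-g-e}\,\frac{(kq)^k}{k!}
\int_{\M_{g,\gamma}(B\mathbb{Z}_q)}
\frac{\sum_i(-q)^ic_i(\mathbb{E}^U)}{1-kq\,\epsilon^*\psi_1}\\
=\frac{b!\,(kq)^{b-1}}{2^e(k-e)!}\,
[t^{2g}]\,\frac{\mathcal S(qt/2)^{2e}\mathcal S(qt)^{k-e}}{\mathcal S(t)}.
\end{multline*}
After simplification, the limit $q\to\infty$ is
\[
\sum_i(-1)^ik^{g-i}\int_{\M_{g,1+2e}}[c^e_g]_i\ \psi_1^{3g-2+2e-i}
=[t^{2g}]\ \mathcal S(t/2)^{2e}\mathcal S(t)^{k-e}.
\]
Both sides are polynomials in $k$. For $e=0$, the coefficient of $k$ on the
right is $[t^{2g}]\log\mathcal S(t)=B_{2g}/(2g\,(2g)!)$. For $e=1$, the constant
term is $[t^{2g}]\tanh(t/4)/(t/4)$. The formulas follow.
\end{proof}

\begin{lemma}\label{positive}
If $g\geq2$ and $|\bk|=2g-2+n$, then
$\int_{\M_{g,n}}\Omega_g\psi^\bk\geq\omega_g$.
\end{lemma}

\begin{proof}
Let $E$ be an ample bundle of rank $p$ on a nonsingular projective variety. If
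the variety has dimension $p+2$, the form $\int c_p(E)\alpha\beta$ is positive
on ample classes and satisfies the Hodge index theorem \cite[Theorem 1.1]{RT}.
Suppose instead that the dimension is $p+d$, and let $h_1,\dots,h_n$ be ample.
Restriction to complete intersections shows that
\[
\bk\mapsto\int c_p(E)\,h_1^{k_1}\cdots h_n^{k_n},\qquad|\bk|=d,
\]
is positive, and is log-concave when two exponents vary with fixed sum. Its
minimum is therefore attained at a pure power. The last statement persists for
nef $E$ and $h_i$: twist by a small ample $\mathbb{Q}$-divisor, which becomes
integral on a finite cover, and pass to the limit.

Let $Y$ be a component of nontrivial covers in $\M_{g,\gamma}(B\mathbb{Z}_q)$,
with $e=0$. The $\psi_i$ are nef. So is $\mathbb{E}^U$, as a summand of a Hodge
bundle. Components are pulled back from the space without markings, so $Y$ is
preserved by permutations of the markings. Applying the first paragraph on a
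nonsingular projective alteration of $Y$, we find
\[
\int_Yc_{g-1}(\mathbb{E}^U)\,\psi^\bk\geq
\int_Yc_{g-1}(\mathbb{E}^U)\,\psi_1^{2g-2+n}.
\]
Sum over $Y$, multiply by $q^{1-2g}$, and let $q\to\infty$. The right side tends
to $\omega_g$ by the string equation.
\end{proof}

For $j=1,\dots,n$, the class
\[
Z_j=\Omega_g\prod_{i\neq j}\psi_i
\]
is a test class. By Lemma \ref{omega}, only rational tails need to be checked. A
tail with $s$ markings has $s-2$ moduli and carries at least $s-1$ cotangent
line classes.

\subsection{Test strata}\label{strata}
Let $N\geq n$. Let $c=(c_1,\dots,c_N)$ be nonnegative integers with sum $2g-2$
and with $c_v\geq1$ for $v>n$. Construct a graph $\Gamma(c)$ as follows. Join
the vertices $1,\dots,N$ in a cycle, which is a loop if $N=1$. Give vertex $v$
the genus $g_v=\lfloor c_v/2\rfloor$. Match the vertices with odd $c_v$ in
pairs, and join each pair by another edge. For $i\leq n$, put the marking $i$ on
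vertex $i$. The graph is stable of genus $g$.

On the moduli space of vertex $v$, take the class $\Xi_{g_v}$ twisted at the two
half-edges of the cycle. Lemma \ref{omega}, the string equation and the
definition of $\kappa$ give
\begin{equation}\label{vertex}
\int\Xi_{g_v}\psi_v^{c_v}>0\quad(v\leq n),\qquad
\int\Xi_{g_v}\kappa_{c_v-1}>0\quad(v>n).
\end{equation}

We next describe the pull-back of a tree class to the stratum of $\Gamma(c)$,
using \cite[Appendix A]{GP}. The edges of $\Gamma(c)$ are nonseparating and
those of a tree are separating, so there is no excess. Each term arises by
replacing the vertices of $\Gamma(c)$ by trees, so that all new edges separate
the whole graph. Any two old half-edges at $v$ lie on a common cycle, so they
must stay on one vertex, the \emph{core} of $v$. Thus $v$ is replaced by its
core with some branches attached. A branch contains at most one marking, so it
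has positive genus.

By Lemma \ref{omega}, $\Xi_{g_v}$ kills every term with a branch at $v$. The
same description applies to the intersection with a separating divisor. Hence
\[
Z(c)=\iota_*\big(\Xi_{g_1}\otimes\dots\otimes\Xi_{g_N}\big)
\]
is a test class. Since $\Gamma(c)$ contains a cycle, $\lambda_gZ(c)=0$.

\subsection{Proof of Theorem \ref{ring}}
We first prove the independence in (i), by a triangularity argument like the one
for compact type in \cite{Pa}. To a light monomial
$M=\psi^\bk\kappa_{j_1}\cdots\kappa_{j_\ell}$ associate
\[
c(M)=(k_1,\dots,k_n,\ j_1+1,\dots,j_\ell+1,\ 1,\dots,1),
\]
with enough final entries $1$ to make the sum $2g-2$. The vertex cycles of
$Z(c(M))$ have dimensions $k_1,\dots,k_n,j_1,\dots,j_\ell,0,\dots,0$.

Let $M'$ be a monomial of the same degree with at most $\ell$ factors $\kappa$.
Each such factor pulls back to a sum over the vertices. In a nonzero
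contribution to $\int M'Z(c(M))$, each of the vertices $n+1,\dots,n+\ell$ must
receive one of these factors. The dimensions then force $M'=M$, and in that case
the integral is positive by \eqref{vertex}. Given a nontrivial homogeneous
combination of light monomials, choose a monomial $M$ occurring in it with
$\ell$ maximal. The combination pairs nontrivially with $Z(c(M))$, while
multiples of $\lambda_g$ pair to zero. This proves independence.

We turn to spanning. For $n'\geq n$, let $I\subset A^*(\M_{g,n'})$ be spanned by
\begin{enumerate}
\item[(a)] tautological multiples of $\lambda_g$,
\item[(b)] classes supported on separating divisors with two sides of positive
genus,
\item[(c)] tree classes with a vertex of genus $g$.
\end{enumerate}
Push (M), with $|F|=2$, forward along the map forgetting $F$. We obtain a
relation in each codimension $d\geq2g-1$. Terms with central genus $0$ are of
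type (a). Terms with central genus strictly between $0$ and $g$ are of type (b).
By the string equation, terms with central genus $g$ are of type (c), except for
the one-vertex term
\[
(a_1+\dots+a_{n'})^2\prod_{j=1}^{n'}\frac1{1-a_j\psi_j}.
\]
Hence every monomial in the $\psi_j$ of degree at least $2g-1$ lies in $I$.

Suppose $M=\psi^\bk\kappa_{j_1}\cdots\kappa_{j_\ell}$ is not light. Then
\[
\psi^\bk\psi_{n+1}^{j_1+1}\cdots\psi_{n+\ell}^{j_\ell+1}\in I
\]
on $\M_{g,n+\ell}$. Its push-forward to $\M_{g,n}$ is $M$ plus monomials with
fewer factors $\kappa$ \cite[Chapter XVII]{ACG}. Types (a) and (b) are preserved
by push-forward. Consider a class of type (c). If one of its rational tails
contains two of the first $n$ markings, its push-forward vanishes on $U_{g,n}$.
Otherwise all tails are contracted. We then get a multiple of the push-forward
of a monomial in the $\psi_j$ from $\M_{g,n+\ell'}$ with $\ell'<\ell$. This is a
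combination of monomials with at most $\ell'$ factors $\kappa$. Induction on
$\ell$ completes the proof of (i).

There are no light monomials of degree $d\geq2g-1$. In these degrees, $K^d$ is
therefore contained in the restriction of $\lambda_gR^{d-g}(\M_{g,n})$. This
restriction is a quotient of $R^{d-g}(M_{g,n})$, by excision and the vanishing
of $\lambda_g$ on the irreducible divisor. It is known that
\[
\dim R^{g-1}(M_{g,n})\leq n,\qquad R^i(M_{g,n})=0\quad(i\geq g);
\]
see \cite{BSZ,Io}, and \cite{KLLS} for proofs valid in Chow. We obtain (iii) and
the bound $\dim K^{2g-1}\leq n$.

Finally, the dilaton and string equations give
\[
\int_{\M_{g,n}}Z_j\,\psi_i^{2g-1}=\frac{(2g+n-3)!}{(2g-1)!}\,\omega_g\,
\big(1+(2g-2)\delta_{ij}\big).
\]
The matrix is invertible for $g\geq2$. So the $\psi_i^{2g-1}$ are independent in
$H^*(U_{g,n})$ and form a basis of $K^{2g-1}$, and the $Z_j$ give a basis of the
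dual space. This proves (ii). \qed

\subsection{Proof of Theorem \ref{main}(ii) and (iii)}
For $|\bk|\leq2g-2$, part (ii) follows from Theorem \ref{ring}(i). For
$|\bk|=2g-1$, Lemma \ref{positive} gives $\int Z_1\psi^\bk>0$.

For (iii), consider graphs $\Gamma(c)$ with $c_v=1$ for all $v>n$. The unmarked
vertices have genus $0$, so no branch can be attached to them. Put arbitrary
classes $\alpha_1,\dots,\alpha_n$ on the marked vertices.

Let $T$ be a stable tree of genus $g$ with $n$ legs, decorated by cotangent line
classes. We allow $T$ to have no edges. In a term of the pull-back of $T$ to
$\Gamma(c)$, contracting the old edges merges the cores into one vertex $u$ of
$T$. The terms are thus indexed by a vertex $u$ of $T$ and an assignment of the
branches of $T$ at $u$ to $1,\dots,n$. A branch containing the marking $i$ must
be assigned to $i$. This index set does not depend on $c$.

Let $\beta_i$ consist of the decorated branches assigned to $i$, together with
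the exponent of $\psi_i$ if the marking $i$ lies on $u$. It defines a descendent
stratum class on the moduli space of vertex $i$. Let $\phi_i(\beta_i)$ be the
integral of $\alpha_i$ against this class, taken to be $0$ if the core would
have negative genus. The integral of $T$ against
$\iota_*(\alpha_1\otimes\dots\otimes\alpha_n)$ is then
\begin{equation}\label{multi}
\langle T;\phi_1,\dots,\phi_n\rangle
=\sum_{u,\ \text{assignments}}\ \prod_{i=1}^n\phi_i(\beta_i).
\end{equation}
The right side makes sense for arbitrary functions $\phi_i$ and is multilinear
in them.

We make two choices for each $i$.
\begin{itemize}
\item Let $\phi_i^+$ come from a marked vertex with $c_i=k_i$, with $\alpha_i$ a
multiple of $\Xi_{g_i}$.
\item Let $\phi_i^-$ come from a marked vertex with $c_i=k_i-r-2$. Its moduli
space has dimension $\delta_i=c_i+\lfloor c_i/2\rfloor$, and $\delta_i\geq k_i$
because $k_i\geq3r+6$. Take $\alpha_i$ to be a multiple of
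$\psi_i^{\delta_i-k_i}$.
\end{itemize}
In both cases, normalize so that $\int\alpha_i\psi_i^{k_i}=1$. This is possible
by \eqref{vertex} and by $\int\psi_i^{\delta_i}=1/(24^{g_i}g_i!)$. Then
$\phi_i^+$ and $\phi_i^-$ agree on every $\beta_i$ without branches. By Section
\ref{strata}, $\phi_i^+$ vanishes on every $\beta_i$ with a branch.

Suppose the formal combination $\rho=\psi^\bk-\sum b_TT$ is zero in cohomology,
where each $T$ has between $1$ and $n-1$ edges. For any choice of signs which is
not all $+$, we have $c_1+\dots+c_n\leq2g-2$. Adding entries $1$ produces a
graph $\Gamma(c)$ of genus $g$. So \eqref{multi} is an actual intersection
number, and it vanishes on $\rho$. Hence
\[
\langle\rho;\phi_1^+-\phi_1^-,\dots,\phi_n^+-\phi_n^-\rangle
=\langle\rho;\phi_1^+,\dots,\phi_n^+\rangle=1.
\]
On the other hand, each summand on the left has fewer than $n$ branches. Some
$\beta_i$ therefore has no branch, and the summand vanishes. This is a
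contradiction. \qed

\subsection{Proof of Theorem \ref{lef}}
Let $\alpha\in H^k(\M_{g,n})$ be a test class. By Theorem \ref{ring}(iii),
$\kappa_1^{2g}$ vanishes on $U_{g,n}$, so $\alpha\,\kappa_1^{2g}=0$. The class
$\kappa_1$ is ample \cite[Chapter XIV]{ACG}. By the hard Lefschetz theorem,
multiplication by $\kappa_1^{3g-3+n-k}$ is injective on $H^k(\M_{g,n})$. Since
$3g-3+n-k\geq2g$, we conclude that $\alpha=0$. \qed

\end{document}
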